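# A short proof of uniqueness for the fractional Calderón problem with a regional perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharyya, Ghosh and Uhlmann proved that partial exterior data determine the compactly supported coefficients $b,q$ of the operator $(-\Delta)^t+(-\Delta)_\Omega^{s/2}\,b\,(-\Delta)_\Omega^{s/2}+q$. We give a short, self-contained proof, which also yields their single-measurement theorem. It consists of three applications of one lemma, proved in a few lines from the one-variable Weierstrass theorem. We also show that the all-measurements theorem needs neither compact support nor boundary regularity.

## 1. The theorem

Let $n\ge1$ and $0<s<t<1$. Let $\Omega\subset\mathbb R^n$ be a nonempty bounded Lipschitz domain, and put $\Omega_e=\mathbb R^n\setminus\overline\Omega$. Coefficients and solutions are real valued. For an open set $U$, let $\widetilde H^t(U)$ be the closure of $C_c^\infty(U)$ in $H^t(\mathbb R^n)$; its elements vanish a.e. outside $U$. Put
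$$
V=\widetilde H^t(\Omega),\qquad 
\mathcal E(u,w)=\int_{\mathbb R^n}(-\Delta)^{t/2}u\,(-\Delta)^{t/2}w .
$$

We use three textbook facts.

* $V=\{v\in H^t(\mathbb R^n): v=0\text{ in }\Omega_e\}$ [M, Theorem 3.29].
* The inclusion $V\subset H^s(\mathbb R^n)$ is compact (Rellich's theorem; [M, Theorem 3.27]).
* For $0<a<1$ and $\varphi\in C_c^\infty(\mathbb R^n)$, one has $(-\Delta)^a\varphi(x)=c_a\,\mathrm{p.v.}\!\int(\varphi(x)-\varphi(y))|x-y|^{-n-2a}dy$ with $c_a>0$ [DPV, §3].

The regional fractional Laplacian $A=(-\Delta)^{s/2}_\Omega$ is given, for $v\in C_c^\infty(\Omega)$ and $x\in\Omega$, by
$$
Av(x)=c_{s/2}\int_\Omega\frac{v(x)-v(y)}{|x-y|^{n+s}}\,dy=(-\Delta)^{s/2}v(x)-\kappa(x)v(x),
\tag{1}
$$
where $\kappa(x)=c_{s/2}\int_{\mathbb R^n\setminus\Omega}|x-y|^{-n-s}dy$. The function $\kappa$ is locally bounded in $\Omega$, so the last expression in (1) defines $Av\in L^2_{\rm loc}(\Omega)$ for every $v\in V$.

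For $j=1,2$, let $b_j,q_j\in L^\infty(\Omega)$ be supported in a compact set $K\subset\Omega$. The operator $\mathcal L_j=(-\Delta)^t+Ab_jA+q_j$ has the symmetric bilinear form
$$
B_j(v,\varphi)=\mathcal E(v,\varphi)+\int_\Omega\big(b_j\,Av\,A\varphi+q_j\,v\varphi\big),\qquad v,\varphi\in V .
$$
As in [BGU], we assume that zero is not a Dirichlet eigenvalue:
$$
v\in V\ \text{ and }\ B_j(v,\cdot)=0\quad\Longrightarrow\quad v=0. \tag{E}
$$

Let $f\in\widetilde H^t(\Omega_e)$. Since $f$ vanishes in $\Omega$, the lower order terms do not see it. Thus the weak solution of $\mathcal L_ju=0$ in $\Omega$, $u=f$ in $\Omega_e$, is $u_j^f=f+v_j^f$, where $v_j^f\in V$ satisfies
$$
B_j(v_j^f,\varphi)=-\mathcal E(f,\varphi)\qquad\text{for all }\varphi\in V. \tag{2}
$$
It exists and is unique by Lemma 1 below. The measured quantity is the nonlocal normal derivative
$$
\mathcal N_jf(x)=c_t\int_\Omega\frac{u_j^f(x)-u_j^f(y)}{|x-y|^{n+2t}}\,dy,\qquad x\in\Omega_e. \tag{3}
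$$

**Theorem 1** ([BGU, Theorems 1.1 and 1.2]). *Under these assumptions, let $W,\widetilde W\subset\Omega_e$ be any nonempty open sets.*

**(a)** *If $\mathcal N_1f=\mathcal N_2f$ on $\widetilde W$ for all $f\in C_c^\infty(W)$, then $b_1=b_2$ and $q_1=q_2$ a.e. in $\Omega$.*

**(b)** *If $\mathcal N_1f=\mathcal N_2f$ on $\widetilde W$ for one $f\in\widetilde H^t(\Omega_e)$, then $u_1^f=u_2^f=:u$ in $\mathbb R^n$, and*
$$(b_1-b_2)Au=0,\qquad (q_1-q_2)u=0\qquad\text{a.e. in }\Omega .$$
*If the coefficients are continuous, then within $\Omega$ we have $b_1=b_2$ on the support of $Au$, and $q_1=q_2$ on the support of $u$.*

Part (a) is the main theorem of [BGU]. The hypothesis there, equality of the partial Cauchy data, is the same identity for all $f\in\widetilde H^t(W)$, so it implies ours.

## 2. Earlier work and what is new

The only earlier proof of Theorem 1 that I know is the original one, which follows the method of Ghosh, Salo and Uhlmann [GSU] for $b=0$. Besides solvability of (2), it uses the following results, numbered as in the arXiv version of [BGU].

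1. Unique continuation for the fractional Laplacian (Proposition 3.2). This is quoted from [GSU], where it rests on the Caffarelli–Silvestre extension and Carleman estimates.
2. A formula relating $\mathcal N_j$ to the Dirichlet-to-Neumann map (Proposition 2.18).
3. Well-posedness of a second Dirichlet problem, for the regional operator on a Lipschitz subdomain (Theorem 2.13). This uses a fractional Poincaré–Wirtinger inequality.
4. Unique continuation and Runge approximation for the regional operator (Lemmas 3.4 and 3.5).
5. Two further Runge approximation theorems, one for the solutions $u^f_j$ and one for the functions $Au^f_j$ (Lemma 3.6).

Later general results do not directly give Theorem 1. The abstract uniqueness theorem of Railo and Zimmermann [RZ] concerns local perturbations. Covi [C, Theorem 1.1] recovers nonlocal perturbations of finite propagation, using item 1, an Alessandrini identity and Runge approximation. His theorem assumes that the measurement sets are far enough from $\Omega$ and from each other. It recovers the perturbation as an operator, so $b$ and $q$ would still have to be separated.

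**What is new.** The proof below replaces item 1 by a short lemma, proved in full, and does without items 2–5.

* The main new point is to use test functions supported *away from the coefficients*. For such a function the $q$ term disappears, and on $K$ the operator $A$ acts through a smooth, strictly negative kernel. This separates $b$ from $q$ (Step 3), and a single bump function then determines $b$. No equation for the regional operator is ever solved.
* A one-line identity (Step 2) gives $B_1=B_2$, without approximating solutions. It is a direct form of the duality behind Runge approximation in [GSU].
* Theorem 2 extends part (a) to all bounded coefficients on any bounded open set.

Step 1 is the same first step as in [BGU] and [GRSU]. The statement of Lemma 2 is known, and results of this kind go back to M. Riesz [R]. Elementary proofs were given by Ilmavirta and Mönkkönen [IM] for Riesz potentials and by Berger and Schilling [BS] for the fractional Laplacian. Both generate a multivariable family of functions from the partial derivatives of the kernel and prove that its span is dense. The proof here also differentiates the kernel, but it needs only powers of $\Delta$ and approximates one function of one variable. The idea of passing from powers of $\Delta$ to the heat kernel is borrowed from [FGKU].

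## 3. Two lemmas

The first lemma is the usual Fredholm argument. It is already needed to define the data.

**Lemma 1.** *Each $B_j$ is bounded on $V\times V$. For every $\ell\in V^*$ there is a unique $v\in V$ with $B_j(v,\cdot)=\ell$.*

*Proof.* Give $V$ the equivalent inner product $\langle v,\varphi\rangle=\mathcal E(v,\varphi)+\int v\varphi$. Since $\kappa$ is bounded on $K$, (1) gives
$$
\|Av\|_{L^2(K)}\le C\|v\|_{H^s}. \tag{4}
$$
Hence $|B_j(v,\varphi)-\langle v,\varphi\rangle|\le C\|v\|_{H^s}\|\varphi\|_{V}$. So $B_j(v,\varphi)=\langle(I+T_j)v,\varphi\rangle$ for an operator $T_j$ with $\|T_jv\|_V\le C\|v\|_{H^s}$. By Rellich's theorem $T_j$ is compact, and by (E) the operator $I+T_j$ is injective. By the Fredholm alternative it is bijective. ∎

For $a>0$ and a compactly supported $g\in L^1(\mathbb R^n)$, put
$$
P_ag(x)=\int\frac{g(y)}{|x-y|^{n+a}}\,dy,\qquad x\notin\operatorname{supp}g .
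$$
This function is smooth and may be differentiated under the integral sign. By Fubini's theorem, $\int h\,P_ag=\int g\,P_ah$ whenever $g,h\in L^1$ have disjoint compact supports.

**Lemma 2.** *If $P_ag=0$ on a nonempty open set $U$ disjoint from $\operatorname{supp}g$, then $g=0$.*

*Proof.* Since $\Delta P_ag=(n+a)(a+2)P_{a+2}\,g$, induction gives $P_{a+2k}\,g=0$ on $U$ for all integers $k\geq 0$. Thus, for each $x\in U$ and every polynomial $p$,
$$
\int g(y)\,|x-y|^{-n-a}\,p\big(|x-y|^{-2}\big)\,dy=0 .
$$
Fix $x\in U$. For $y\in\operatorname{supp}g$, the number $\tau=|x-y|^{-2}$ stays in a compact subinterval of $(0,\infty)$. By the Weierstrass theorem, we may let $p(\tau)\to\tau^{-(n+a)/2}e^{-1/\tau}$ uniformly on that interval. We obtain
$$
\int g(y)\,e^{-|x-y|^2}\,dy=0\qquad(x\in U).
$$
The left side is an entire function of $x$, so it vanishes on all of $\mathbb R^n$. Taking Fourier transforms gives $\widehat g(\xi)e^{-|\xi|^2/4}=0$, so $g=0$. ∎

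## 4. Proof of Theorem 1

Put $\beta=b_1-b_2$ and $\rho=q_1-q_2$, extended by zero outside $\Omega$. Then
$$
(B_1-B_2)(v,\varphi)=\int_\Omega\big(\beta\,Av\,A\varphi+\rho\,v\varphi\big). \tag{5}
$$

**Step 1.** *If $\mathcal N_1f=\mathcal N_2f$ on $\widetilde W$, then $v_1^f=v_2^f$.*

Both solutions equal $f$ in $\Omega_e$, so (3) gives
$$
\mathcal N_1f-\mathcal N_2f=-c_tP_{2t}(v_1^f-v_2^f)\qquad\text{in }\Omega_e.
$$
Apply Lemma 2 with $U=\widetilde W$.

**Step 2.** *If $v_1^f=v_2^f=:v^f$ for all $f\in C_c^\infty(W)$, then $B_1=B_2$.*

For such $f$ we have $(-\Delta)^tf=-c_tP_{2t}f$ in $\Omega$. So (2) reads
$$
B_j(v^f,\varphi)=c_t\int \varphi\,P_{2t}f=c_t\int f\,P_{2t}\varphi\qquad(\varphi\in V,\ j=1,2).
$$
Fix $\varphi\in V$. By Lemma 1 there is $\psi\in V$ with $B_2(\psi,\cdot)=B_1(\varphi,\cdot)$. The forms are symmetric, so
$$
c_t\int f\,P_{2t}(\varphi-\psi)=B_1(v^f,\varphi)-B_2(v^f,\psi)=0\qquad\text{for all }f\in C_c^\infty(W).
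$$
Lemma 2 with $U=W$ gives $\psi=\varphi$. Hence $B_2(\varphi,\cdot)=B_1(\varphi,\cdot)$.

**Step 3.** *If $v\in V$ and $B_1(v,\cdot)=B_2(v,\cdot)$, then $\beta Av=0$ and $\rho v=0$.*

The function $g=\beta Av$ is in $L^2$ and is supported in $K$. The set $\Omega\setminus K$ is open and nonempty. For $\varphi\in C_c^\infty(\Omega\setminus K)$, formula (1) gives
$$
A\varphi=-c_{s/2}P_s\varphi\quad\text{on }K. \tag{6}
$$
Also $\rho\varphi=0$, so (5) becomes
$$
0=\int g\,A\varphi=-c_{s/2}\int\varphi\,P_sg .
$$
Lemma 2 with $U=\Omega\setminus K$ gives $g=0$. Now (5) says that $\int\rho v\varphi=0$ for all $\varphi\in C_c^\infty(\Omega)$, so $\rho v=0$.

**Proof of (a).** By Steps 1 and 2, $B_1=B_2$. By Step 3, $\beta Av=0$ and $\rho v=0$ for *every* $v\in V$. Taking $v\in C_c^\infty(\Omega)$ equal to $1$ on $K$ gives $\rho=0$. Next take a nonzero $v\ge0$ in $C_c^\infty(\Omega\setminus K)$. By (6), $Av<0$ everywhere on $K$, so $\beta=0$.

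**Proof of (b).** By Step 1, $v_1^f=v_2^f=:v$, and by (2), $B_1(v,\cdot)=B_2(v,\cdot)$. Since $u=v$ in $\Omega$, Step 3 gives $\beta Au=0$ and $\rho u=0$. If $\beta$ is continuous, then $\{\beta\ne0\}$ is an open set on which $Au=0$ a.e., so it does not meet the support of $Au$. The same argument applies to $\rho$ and $u$. ∎

## 5. Removing compact support and boundary regularity

This section is not needed for Theorem 1. On an arbitrary bounded open set we interpret the exterior condition, as usual, as $u-f\in V$. Solutions are then still defined by (2), and Rellich's theorem still holds for $V$.

**Theorem 2.** *Theorem 1(a) holds for every nonempty bounded open set $\Omega$ and all $b_j,q_j\in L^\infty(\Omega)$ satisfying* (E).

*Proof.* We first prove (4) with $\Omega$ in place of $K$. For any measurable set $S\subset\mathbb R^n$, symmetry in $z$ and $w$ gives
$$
\Big(\int_S\frac{dz}{|z|^{n+s}}\Big)^2
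\le2\int_S\frac1{|z|^{n+s}}\int_{|w|\ge|z|}\frac{dw}{|w|^{n+s}}\,dz
=\frac{2|\mathbb S^{n-1}|}{s}\int_S\frac{dz}{|z|^{n+2s}} .
$$
Apply this with $S=x-(\mathbb R^n\setminus\Omega)$ for $x\in\Omega$. Since each $v\in V$ vanishes a.e. outside $\Omega$,
$$
\int_\Omega\kappa^2v^2\le C\int_\Omega\int_{\mathbb R^n\setminus\Omega}\frac{|v(x)-v(y)|^2}{|x-y|^{n+2s}}\,dy\,dx\le C\|v\|_{H^s}^2 .
$$
The last inequality holds because the same double integral over $\mathbb R^n\times\mathbb R^n$ is a constant multiple of $\|(-\Delta)^{s/2}v\|_{L^2}^2$ [DPV, §3]. Thus $\|Av\|_{L^2(\Omega)}\le C\|v\|_{H^s}$. Lemma 1 and Steps 1 and 2 now apply unchanged, so (5) vanishes for all $v,\varphi\in V$.

To separate $\beta$ from $\rho$ we concentrate a test function at a point. This is a standard device; see [UZ] for a recent nonlocal instance. Choose $\chi\in C_c^\infty(\mathbb R^n)$ so that $h=(-\Delta)^{s/2}\chi$ has $L^2$ norm $1$. Fix $x\in\Omega$ and put
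$$
\chi_\varepsilon(y)=\varepsilon^{s-n/2}\chi\big((y-x)/\varepsilon\big).
$$
For small $\varepsilon$ this function lies in $C_c^\infty(\Omega)$. Both $\chi_\varepsilon$ and $\kappa\chi_\varepsilon$ have $L^2$ norm $O(\varepsilon^s)$, while $(-\Delta)^{s/2}\chi_\varepsilon(y)=\varepsilon^{-n/2}h((y-x)/\varepsilon)$ has norm $1$. Taking $v=\varphi=\chi_\varepsilon$ in (5) therefore gives
$$
\beta_\varepsilon(x):=\int_{\mathbb R^n}\beta(x+\varepsilon z)\,h(z)^2\,dz\longrightarrow0\qquad(\varepsilon\to0)
$$
for every $x\in\Omega$. But $h^2$ is a probability density, so $\beta_\varepsilon\to\beta$ in $L^1(\mathbb R^n)$. Hence $\beta=0$ a.e. Then (5) gives $\int\rho v\varphi=0$ for all $v,\varphi\in C_c^\infty(\Omega)$, so $\rho=0$. ∎

## References

[BGU] S. Bhattacharyya, T. Ghosh, G. Uhlmann, *Inverse problems for the fractional-Laplacian with lower order non-local perturbations*, Trans. Amer. Math. Soc. 374 (2021), 3053–3075; arXiv:1810.03567.

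[BS] D. Berger, R. L. Schilling, *On the unique continuation principle for a class of translation invariant nonlocal operators*, arXiv:2604.02357.

[C] G. Covi, *Uniqueness for the fractional Calderón problem with quasilocal perturbations*, arXiv:2110.11063.

[DPV] E. Di Nezza, G. Palatucci, E. Valdinoci, *Hitchhiker's guide to the fractional Sobolev spaces*, Bull. Sci. Math. 136 (2012), 521–573.

[FGKU] A. Feizmohammadi, T. Ghosh, K. Krupchyk, G. Uhlmann, *Fractional anisotropic Calderón problem on closed Riemannian manifolds*, arXiv:2112.03480.

[GRSU] T. Ghosh, A. Rüland, M. Salo, G. Uhlmann, *Uniqueness and reconstruction for the fractional Calderón problem with a single measurement*, J. Funct. Anal. 279 (2020), 108505.

[GSU] T. Ghosh, M. Salo, G. Uhlmann, *The Calderón problem for the fractional Schrödinger equation*, Anal. PDE 13 (2020), 455–475.

[IM] J. Ilmavirta, K. Mönkkönen, *Unique continuation of the normal operator of the X-ray transform and applications in geophysics*, arXiv:1909.05585.

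[M] W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.

[R] M. Riesz, *Intégrales de Riemann–Liouville et potentiels*, Acta Sci. Math. (Szeged) 9 (1938), 1–42.

[RZ] J. Railo, P. Zimmermann, *Fractional Calderón problems and Poincaré inequalities on unbounded domains*, J. Spectr. Theory 13 (2023), 63–131.

[UZ] G. Uhlmann, P. Zimmermann, *Fractional Calderón problem with $L^\infty$-conductivities*, arXiv:2610.17524.
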